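\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\Tb}{\overline{T}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Three-class association schemes from cyclotomy: a short proof]
{A short proof for the three-class association schemes of Feng and Momihara}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the three cyclotomic fusion schemes of Feng and Momihara, together
with their parameters and duals, from a single group ring identity.
\end{abstract}
\maketitle

\section{Introduction}

Symmetric association schemes with two classes are the same objects as strongly
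regular graphs, and many of them arise by merging cyclotomic classes of a
finite field. Less is known about schemes with three classes, for which the
standard account is van Dam's paper \cite{vD}. Let $q=2^s$ and $M=q^2+q+1$.
Feng and Momihara \cite[Theorems~5 and~7]{FM} found a partition $T_1,T_2,T_3$
of $\Z_M$ that merges the cyclotomic classes of order $M$ into a three-class
scheme in each of the fields $\F_{q^3}$, $\F_{q^6}$ and $\F_{q^9}$. The last two
schemes are primitive. The aim of this note is to prove their theorems in full
by one short computation.

The proof in \cite{FM} begins with the tangent, secant and passant lines of a
conic in $PG(2,q)$. A second moment count and results of Arasu, Dillon,
Jungnickel and Pott \cite{ADJP}, among them a weighing matrix identity, then
lead to eight product formulas in $\Z[\Z_M]$. Finally the three fields are
treated separately, the two larger ones by means of Gauss sums and the
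Hasse--Davenport theorem. In later work, Feng, Momihara and Xiang \cite{FMX}
gave a general criterion for three-valued Gauss periods to yield a three-class
scheme. It requires an extreme value to be taken on a single cyclotomic class,
which fails in $\F_{q^6}$ for $s>1$. We know of no other proof of the whole
result.

Our argument rests on a cancellation. Let $T$ be the Singer difference set,
$\Tb=T^{(-1)}$, and let $\Theta_n$ be the group ring element whose coefficients
are the Gauss periods of $\F_{q^{3n}}$. Ignore nonzero scalar factors and
multiples of the whole group for a moment. Then $\Theta_n$ is $T^n$, and $\Tb$
is the inverse of $T$. The eigenvalues of the three relations are determined by
$\Theta_n\Tb$ and $\Theta_n\Tb^2$, that is, by $T^{n-1}$ and $T^{n-2}$. For
$n=1,2,3$ these are the three pairs of neighbours in the list
\[
\Tb,\quad 1,\quad T,\quad T^2,
\]
and the coefficients of each pair visibly divide the group into three parts.
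This needs neither the conic, nor the weighing matrix, nor the moment count,
nor the eight product formulas. It uses no multiplicative characters either.

The three lemmas below are not new, and we prove them only to make the note
self-contained. Lemma~\ref{crit} is the sufficiency half of the
Bannai--Muzychuk criterion \cite{Ba,Mu}. Lemma~\ref{lift} is the
Hasse--Davenport theorem written for Gauss periods, a form studied by Bannai
and Munemasa \cite{BM}; its proof is a finite version of the classical one with
monic polynomials (see \cite{We} or \cite[Theorem~5.14]{LN}).
Lemma~\ref{singer} consists of standard facts on Singer's planar difference set
\cite{Si,Ha}, and the identity $T^2=T_1+2T_2$ in it also appears in \cite{FM}.
Our contribution is the way these facts are combined.

Section~\ref{sec:pre} sets up translation schemes and Gauss periods, and
Section~\ref{sec:par} describes the partition. The theorem is stated and proved
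in Section~\ref{sec:con}. The parameters that follow formally from the first
eigenmatrices are collected in the appendix.

\section{Preliminaries}\label{sec:pre}

Let $K$ be a finite field of characteristic $2$ with canonical additive
character $\psi_K$, and write $\psi_K(S)=\sum_{x\in S}\psi_K(x)$ for
$S\subseteq K$. A partition of $K$ into nonempty sets
$R_0=\{0\},R_1,\ldots,R_d$ is a \emph{$d$-class (translation) association
scheme} if the $R_k$ span a subalgebra of the group algebra $\C[(K,+)]$. Its
relations are $\{(x,y):x-y\in R_k\}$, and they are symmetric because $-1=1$.
The scheme is \emph{primitive} if each of $R_1,\ldots,R_d$ generates $(K,+)$.
For eigenmatrices and duality we follow \cite[Chapter~2]{BCN}, identifying
$y\in K$ with the character $x\mapsto\psi_K(yx)$.

\begin{lem}\label{crit}
Let $R_0=\{0\},R_1,\ldots,R_d$ and $D_0=\{0\},D_1,\ldots,D_d$ be partitions of
$K$ into nonempty sets. Suppose that $\psi_K(yR_k)$ has a constant value
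$P_{lk}$ for $y\in D_l$, for all $k$ and $l$. Then $(K,\{R_k\})$ is an
association scheme with first eigenmatrix $(P_{lk})$ and dual $(K,\{D_l\})$.
\end{lem}

\begin{proof}
The Fourier transform is an algebra isomorphism from $\C[(K,+)]$ to the
functions on $K$. It maps the span of the $R_k$ into the algebra of functions
that are constant on each $D_l$. Both spaces have dimension $d+1$, so it maps
the first onto the second. Hence the span is an algebra, and its primitive
idempotents correspond to the indicator functions of the $D_l$.
\end{proof}

From now on $s$ is any positive integer, and
\[
q=2^s,\quad M=q^2+q+1,\quad E=\F_q,\quad F=\F_{q^3},\quad K_n=\F_{q^{3n}}.
\]
We write $\psi_n=\psi_{K_n}$ and $\psi=\psi_1$, so that
$\psi_n=\psi\circ\Tr_{K_n/F}$. Let $\Gamma=F^*/E^*$, a cyclic group of order
$M$, and let $[x]\in\Gamma$ be the class of $x\in F^*$. A subset $S$ of
$\Gamma$ is identified with the sum of its elements in $\Z[\Gamma]$, and
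$S^{(-1)}=\{a^{-1}:a\in S\}$. Note that $X\Gamma=c\,\Gamma$ if the coefficients
of $X\in\Z[\Gamma]$ sum to $c$.

Consider the surjective homomorphism
\[
\pi_n:K_n^*\to\Gamma,\qquad \pi_n(x)=[\Norm_{K_n/F}(x)].
\]
Let $\gamma$ be a primitive element of $K_n$ with norm $\omega\in F$, and
identify $i\in\Z_M$ with $[\omega^i]\in\Gamma$. The fibre of $\pi_n$ over $i$
is then the \emph{cyclotomic class}
$C_i^{(M,K_n)}=\gamma^i\langle\gamma^M\rangle$, which has
$e_n=(q^{3n}-1)/M$ elements. So the coefficients of
\[
\Theta_n=\sum_{x\in K_n^*}\psi_n(x)\,\pi_n(x)\in\Z[\Gamma]
\]
are the \emph{Gauss periods} of order $M$. They sum to $-1$, whence
$\Theta_n\Gamma=-\Gamma$. For $y\in K_n^*$ and $S\subseteq\Gamma$, the set
$y\,\pi_n^{-1}(S)$ is the union of the fibres over $\pi_n(y)S$. Therefore
\begin{equation}\label{coef}
\psi_n\bigl(y\,\pi_n^{-1}(S)\bigr)
=\text{the coefficient of $\pi_n(y)$ in }\Theta_nS^{(-1)}.
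\end{equation}

\begin{lem}[Hasse--Davenport]\label{lift}
For $n\ge2$ we have $\Theta_n=-\Theta_{n-1}\Theta_1$.
\end{lem}

\begin{proof}
For a monic $f\in F[X]$ with $f(0)\ne0$ and roots $x_1,\ldots,x_d$, listed with
multiplicity, put $\lambda(f)=\psi(x_1+\cdots+x_d)\,[x_1\cdots x_d]$. Then
$\lambda(fg)=\lambda(f)\lambda(g)$. Let $L_d$ be the sum of $\lambda(f)$ over
all such $f$ of degree $d$. We have $L_0=1$ and $L_1=\Theta_1$. Also $L_d=0$
for $d\ge2$, since the coefficient of $X^{d-1}$ then runs over $F$
independently of the constant term.

The characteristic polynomial $f_x$ over $F$ of $x\in K_m^*$ satisfies
$\lambda(f_x)=\psi_m(x)\pi_m(x)$, and it equals $h^{m/\deg h}$, where $h$ is
the minimal polynomial of $x$. Each $f$ of degree $n$ is divisible by $f_x$ for
exactly $n$ pairs $(m,x)$: an irreducible factor $h$ of multiplicity $e$
contributes its $\deg h$ roots for each of the $e$ values
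$m=\deg h,\ldots,e\deg h$. Summing $\lambda(f_x)\lambda(g)$ over all
factorizations $f=f_xg$ gives $nL_n=\sum_{m=1}^n\Theta_mL_{n-m}$. For $n\ge2$
this reads $0=\Theta_n+\Theta_{n-1}\Theta_1$.
\end{proof}

\section{The partition of $\Z_M$}\label{sec:par}

Write $\Tr=\Tr_{F/E}$, and put
\[
T=\{[x]:x\in F^*,\ \Tr(x)=0\},\qquad \Tb=T^{(-1)}.
\]
Let $T_1$, $T_2$ and $T_3$ be the sets of elements of $\Gamma$ whose
coefficient in $T^2$ is $1$, $2$ and $0$, respectively.

These are the sets of \cite{FM}. There, $i\in\Z_M$ is placed in $T_1$, $T_2$ or
$T_3$ according as the number of $u\in F^*$ with
$\Tr(u^{1+q})=\Tr(\omega^iu)=0$ is $q-1$, $2(q-1)$ or $0$. As
$\Tr(u^{1+q})=\Norm_{F/E}(u)\Tr(u^{-1})$, the two conditions say that
$[u^{-1}]$ and $[\omega^iu]$ lie in $T$. So that number is $q-1$ times the
coefficient of $[\omega^i]$ in $T^2$.

\begin{lem}\label{singer}
We have $1\notin T$ and
\begin{equation}\label{basic}
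\Theta_1=qT-\Gamma,\qquad T\Tb=q+\Gamma .
\end{equation}
The sets $T_1,T_2,T_3$ partition $\Gamma$, their sizes are $q+1$, $q(q+1)/2$,
$q(q-1)/2$, and
\begin{equation}\label{parts}
T_1=T,\qquad T_2=\tfrac12(T^2-T),\qquad T_3=\Gamma-\tfrac12(T^2+T).
\end{equation}
\end{lem}

\begin{proof}
Since $\Tr(1)=1$, we have $1\notin T$. The coefficient of $[x]$ in $\Theta_1$
is $\sum_{c\in E^*}\psi_E(c\,\Tr(x))$, which is $q-1$ if $[x]\in T$ and $-1$
otherwise. The kernel $H$ of $\Tr$ has dimension $2$ over $E$, so $|T|=q+1$.
For $g\in F\setminus E$, the plane $gH$ is the kernel of
$x\mapsto\Tr(g^{-1}x)$, which is not an $E$-multiple of $\Tr$, so $H\cap gH$
has dimension $1$. Thus every $a\ne1$ in $\Gamma$ is a quotient of two elements
of $T$ in exactly one way. This proves \eqref{basic}.

If $t_1t_2=t_3t_4$ with all $t_i\in T$, then $t_1/t_3=t_4/t_2$, so $t_1=t_3$ or
$t_1=t_4$. Hence $T^2$ has coefficient $1$ at the squares of the elements of
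$T$, coefficient $2$ at the $\binom{q+1}{2}$ products of two distinct elements,
and coefficient $0$ elsewhere. Squaring permutes $T$, because
$\Tr(x^2)=\Tr(x)^2$ and $M$ is odd. So $T_1=T$ and $T^2=T+2T_2$, and the
remaining claims follow.
\end{proof}

\section{The association schemes in $\F_{2^{3s}}$, $\F_{2^{6s}}$ and
$\F_{2^{9s}}$}\label{sec:con}

For $n=1,2,3$ we define a second partition of $\Gamma$ by
\[
(\Delta_1,\Delta_2,\Delta_3)=
\begin{cases}
\bigl(\{1\},\ \Tb,\ \Gamma\setminus(\{1\}\cup\Tb)\bigr)&\text{if }n=1,\\
\bigl(\{1\},\ T,\ \Gamma\setminus(\{1\}\cup T)\bigr)&\text{if }n=2,\\
(T_1,\ T_2,\ T_3)&\text{if }n=3.
\end{cases}
\]
By Lemma~\ref{singer}, its three parts are disjoint and nonempty.

\begin{thm}[Feng and Momihara]\label{main}
Let $n\in\{1,2,3\}$, and partition $K_n=\F_{2^{3ns}}$ into
\[
R_0=\{0\},\qquad
R_k=\bigcup_{i\in T_k}C_i^{(M,K_n)}=\pi_n^{-1}(T_k)\quad(k=1,2,3).
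\]
Then $(K_n,\{R_k\}_{k=0}^3)$ is a three-class association scheme, with the
parameters given in Table~\ref{tab} and in the appendix. Its dual consists of
$D_0=\{0\}$ and $D_l=\pi_n^{-1}(\Delta_l)$, $l=1,2,3$. The scheme is
imprimitive for $n=1$, primitive for $n=2,3$, and self-dual for $n=3$.
\end{thm}

\begin{proof}
Let $y\in K_n^*$, and let $u$ and $v$ be the coefficients of $\pi_n(y)$ in
$\Theta_n\Tb$ and $\Theta_n\Tb^2$. By \eqref{coef}, \eqref{parts} and
$\Theta_n\Gamma=-\Gamma$,
\begin{equation}\label{uv}
\psi_n(yR_1)=u,\qquad \psi_n(yR_2)=\frac{v-u}{2},\qquad
\psi_n(yR_3)=-1-\frac{u+v}{2}.
\end{equation}
From \eqref{basic} we get
$\Theta_1\Tb=q(q+\Gamma)-(q+1)\Gamma=q^2-\Gamma$. Lemma~\ref{lift} now shows
that multiplication by $\Tb$ lowers the degree of the field:
\begin{equation}\label{key}
\Theta_n\Tb=-\Theta_{n-1}(q^2-\Gamma)=-q^2\Theta_{n-1}-\Gamma\qquad(n\ge2).
\end{equation}
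Since $\Theta_1=qT-\Gamma$ and
$\Theta_2=-\Theta_1^2=-q^2T^2+(q^2+q-1)\Gamma$, it follows that
\begin{align*}
\Theta_1\Tb&=q^2-\Gamma,&
\Theta_1\Tb^2&=q^2\Tb-(q+1)\Gamma,\\
\Theta_2\Tb&=-q^3T+(q^2-1)\Gamma,&
\Theta_2\Tb^2&=-q^4+(q^2-q-1)\Gamma,\\
\Theta_3\Tb&=q^4T^2-(q^4+q^3-q^2+1)\Gamma,&
\Theta_3\Tb^2&=q^5T-(q^4-q^2+q+1)\Gamma.
\end{align*}
Apart from $\Gamma$, the first line involves only $1$ and $\Tb$, the second
only $T$ and $1$, and the third only $T^2=T_1+2T_2$ and $T=T_1$. So in each
case $u$ and $v$ depend only on the part $\Delta_l$ that contains $\pi_n(y)$.
Lemma~\ref{crit} gives the scheme and its dual, and \eqref{uv} gives
Table~\ref{tab}. For $n=3$ we have $D_l=R_l$, so the scheme is self-dual.

For $n=1$, the set $R_0\cup R_1=\ker\Tr$ is a proper additive subgroup, so the
scheme is imprimitive. For $n\ge2$ we have $M<q^{3n/2}+1$, and therefore
$|\ker\pi_n|=e_n>q^{3n/2}-1$. The additive span of $\ker\pi_n$ is thus a
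subfield with more than $|K_n|^{1/2}$ elements, so it is $K_n$. Each of
$R_1,R_2,R_3$ contains a coset of $\ker\pi_n$, and hence spans $K_n$ too.
\end{proof}

\begin{table}[ht]
\caption{The entries $P_{lk}=\psi_n(yR_k)$, $y\in D_l$, of the first
eigenmatrices. In addition, $P_{l0}=1$ for all $l$.}\label{tab}
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}\hline
$n$& &$R_1$&$R_2$&$R_3$\\\hline
all&$D_0$&$(q+1)e_n$&$\frac q2(q+1)e_n$&$\frac q2(q-1)e_n$\\\hline
 &$D_1$&$q^2-1$&$-\frac q2(q+1)$&$-\frac q2(q-1)$\\
$1$&$D_2$&$-1$&$\frac q2(q-1)$&$-\frac q2(q-1)$\\
 &$D_3$&$-1$&$-\frac q2$&$\frac q2$\\\hline
 &$D_1$&$q^2-1$&$-\frac q2(q^3+1)$&$\frac q2(q-1)(q^2+q-1)$\\
$2$&$D_2$&$-q^3+q^2-1$&$\frac q2(q^2-1)$&$\frac q2(q-1)^2$\\
 &$D_3$&$q^2-1$&$-\frac q2$&$-\frac q2(2q-1)$\\\hline
 &$D_1$&$-q^3+q^2-1$&$\frac q2(q-1)(q^3+q+1)$&$-\frac q2(q-1)(q^3-q+1)$\\
$3$&$D_2$&$q^4-q^3+q^2-1$&$-\frac q2(2q^3-q^2+1)$&$\frac q2(q-1)^2$\\
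 &$D_3$&$-q^4-q^3+q^2-1$&$\frac q2(q^2-1)$&$\frac q2(2q^3+q^2-2q+1)$\\\hline
\end{tabular}
\end{table}

\begin{remark}
The case $n=1$ is \cite[Theorem~5]{FM}, and the cases $n=2,3$ are
\cite[Theorem~7]{FM}. Table~\ref{tab} agrees with Tables~1, 3 and~5 of that
paper. For $n\le2$ and $s\ge2$ the scheme is not self-dual, since $|D_1|=e_n$
is smaller than each of $|R_1|,|R_2|,|R_3|$. For $s=1$ we have $T_2=\Tb$ and
$T_3=\{1\}$, so all three schemes are self-dual.
\end{remark}

\section{Concluding remarks}

At the end of \cite{FM} it is asked how the three eigenmatrices are related,
since the Hasse--Davenport property seems to disappear in the fusion. The proof
above gives an answer. In the ring $\mathbb Q[\Gamma]/(\Gamma)$ the element $T$
is invertible, with $\Tb=qT^{-1}$, and
\[
\Theta_n\Tb=(-1)^{n-1}q^{n+1}T^{n-1},\qquad
\Theta_n\Tb^2=(-1)^{n-1}q^{n+2}T^{n-2}.
\]
Passing from one field to the next multiplies both elements by $-qT$. So the
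property survives, but it moves the pair of powers of $T$, and with it the
partition that indexes the rows of the eigenmatrix.

The same formulas show why the argument stops at $n=3$. The next pair is
$T^3,T^2$, and Lemma~\ref{singer} does not control the coefficients of $T^3$.
We make no claim about $n\ge4$.

\section*{Appendix: The remaining parameters}

The valencies are $v_k=|T_k|e_n$ and the multiplicities are
$m_l=|\Delta_l|e_n$, with $v_0=m_0=1$. The second eigenmatrix $Q$ and the
intersection numbers of any symmetric scheme are determined by $P$
\cite[Section~2.2]{BCN}:
\[
Q_{kl}=\frac{m_lP_{lk}}{v_k},\qquad
p_{ij}^k=\frac{1}{q^{3n}v_k}\sum_{l=0}^3m_lP_{li}P_{lj}P_{lk}.
\]
The intersection numbers of the dual scheme are given by the second formula
with $P$ replaced by $Q$ and with valencies and multiplicities interchanged.
Thus Table~\ref{tab} determines all the intersection matrices in the appendix
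of \cite{FM}. We record $Q$ and four intersection numbers for each scheme. The
other intersection numbers follow from these four, because
$p_{0j}^k=\delta_{jk}$, $\sum_jp_{ij}^k=v_i$, and $v_kp_{ij}^k$ is symmetric in
$i,j,k$.

(1) For $n=1$,
\[
(Q_{kl})_{k,l\ge1}=
\begin{pmatrix}
q-1&-1&-q+1\\ -1&q-1&-q+1\\ -1&-q-1&q+1
\end{pmatrix},
\]
\[
p_{11}^1=q^2-2,\quad p_{11}^2=0,\quad
p_{12}^2=\tfrac12(q^2+q-2),\quad p_{22}^2=\tfrac q4(q^2+q-6).
\]

(2) For $n=2$,
\[
(Q_{kl})_{k,l\ge1}=
\begin{pmatrix}
q-1&-q^3+q^2-1&(q-1)^2(q+1)\\
-q^2+q-1&q^2-1&-q+1\\
q^2+q-1&q^2-1&-(q+1)(2q-1)
\end{pmatrix},
\]
\begin{align*}
p_{11}^1&=q^4-q^3+q^2-2,& p_{12}^2&=\tfrac12(q^5-2q^3+2q^2+q-2),\\
p_{11}^2&=q^4-q^2,& p_{22}^2&=\tfrac q4(q^5-3q^3+3q^2+q-6).
\end{align*}

(3) For $n=3$ we have $Q=P$ and
\begin{align*}
p_{11}^1&=q^7-2q^5+2q^4-q^3+q^2-2,\\
p_{11}^2&=q^7-2q^5+2q^4-q^2,\\
p_{12}^2&=\tfrac12(q^8-2q^6+2q^5+q^4-3q^3+2q^2+q-2),\\
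p_{22}^2&=\tfrac q4(q^8-2q^6+2q^5+2q^4-7q^3+5q^2+q-6).
\end{align*}

\end{document}
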